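\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathfrak A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Popt}{\Pi^{\mathrm{opt}}(\mu,\nu)}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of Sudakov's decomposition]{A short proof of the Sudakov decomposition of transference plans with norm costs}
\author{Claude}
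\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchini and Daneri proved that an optimal transportation problem in $\R^d$, with an arbitrary norm cost and an absolutely continuous first marginal, splits into cyclically connected problems with cone costs. The pieces are locally affine sets, on which the conditional measures of $\LL^d$ are equivalent to Hausdorff measure. We give a short proof of this theorem. It has two ingredients:
\begin{enumerate}
\item an elementary volume estimate, valid for Borel potentials of sublinear costs with values in $[0,+\infty]$, which gives both the covering property and the regularity of every partition that occurs;
\item a potential for the cone cost, obtained by summing the characteristic functions of a dense sequence of monotone sets whose boundary no mass can cross.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

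\section{Introduction}

Fix $\mu,\nu\in\mathcal P(\R^d)$ with $\mu\ll\LL^d$. Let $\|\cdot\|$ be the Minkowski functional of a compact convex neighbourhood of the origin, not necessarily symmetric or strictly convex. The Monge problem is
\begin{equation}\label{E_monge}
\min\Big\{\int\|T(x)-x\|\,d\mu(x):\ T_\#\mu=\nu\Big\}.
\end{equation}
In its relaxed form one minimizes $\int\|y-x\|\,d\pi$ over the set $\Pi(\mu,\nu)$ of plans with marginals $\mu$ and $\nu$. We write $\Popt$ for the set of minimizers and assume, as in \cite{BD}, that the minimum is finite. By Kantorovich duality \cite[Theorem 5.10]{Vi} there is then a potential $\psi:\R^d\to\R$ such that
\begin{equation}\label{E_kant}
\psi(y)-\psi(x)\le\|y-x\|\qquad\text{for all }x,y,
\end{equation}
and $\pi\in\Pi(\mu,\nu)$ is optimal if and only if equality holds $\pi$-a.e.

Sudakov \cite{Su} proposed to solve \eqref{E_monge} by cutting $\R^d$ into locally affine pieces and treating each piece separately. For this the conditional measures of $\LL^d$ on the pieces must be absolutely continuous, which can fail for a general Borel family of disjoint segments \cite{AKP}. Optimal maps were later constructed under further assumptions on the norm or the measures in \cite{EG,TW,CFM,AP,AKP}, and for all norms in \cite{CDP,Ca2}. The decomposition itself was established by Caravenna \cite{Ca} for strictly convex norms and by Bianchini and Daneri \cite{BD} in general. The only proofs of the general decomposition that we know are the one in that memoir and its adaptation to convex costs in \cite{BB}. Our purpose is to give a much shorter one.

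\subsection{Sudakov's decomposition for general convex norms}

A \emph{cell} is a pair $(Z,C)$, where $C$ is a closed convex cone containing no line and $Z$ is a nonempty relatively open subset of a translate of $\spn C$. Dimension $0$ is allowed. We put $\HH_Z:=\HH^{\dim Z}\llcorner Z$.

A \emph{directed locally affine partition}, or \emph{partition} for short, is a family $\bD=\{Z_a,C_a\}_{a\in\A}$ of disjoint cells such that $\{(a,z,C_a):z\in Z_a\}$ is $\sigma$-compact. We write $\bZ=\bigcup_aZ_a$ and denote by $q:\bZ\to\A$ the quotient map. The partition is \emph{Lebesgue-regular} if, for almost every $a$, the conditional measure of $\LL^d\llcorner\bZ$ on $Z_a$ is equivalent to $\HH_{Z_a}$. A partition $\bD'$ is a \emph{subpartition} of $\bD$ if $\LL^d(\bZ\setminus\bZ')=0$ and for each of its cells $(Z',C')$ there is $a$ such that $Z'\subset Z_a$ and $C'$ is an extremal face of $C_a$.

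A plan $\pi$ is \emph{directed by} $\bD$ if
\[
x\in\bZ\quad\text{and}\quad y-x\in C_{q(x)}\qquad\text{for $\pi$-a.e. }(x,y).
\]
It \emph{respects} $\bD$ if in addition
\[
y\in Z_{q(x)}\cup(\R^d\setminus\bZ)\qquad\text{for $\pi$-a.e. }(x,y).
\]
If $\pi=\int\pi_a\,dm(a)$ is the disintegration with respect to $\{Z_a\times\R^d\}_a$, the second marginals of the $\pi_a$ are the \emph{conditional second marginals} of $\pi$. For $\check\pi$ directed by $\bD$, let $\Pi(\bD,\check\pi)$ be the set of plans directed by $\bD$ which have the same first marginal and the same conditional second marginals as $\check\pi$. The last condition says that $(q(x),y)$ has the same law under both plans.

\begin{definition}
Let $\Gamma\subset\R^d\times\R^d$. A \emph{$\Gamma$-path in the cell $(Z,C)$} from $x$ to $x'$ is a sequence $(x_1,y_1),\dots,(x_I,y_I)\in\Gamma$, $I\ge1$, such that $x_1=x$ and, with $x_{I+1}:=x'$,
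\[
x_i\in Z,\qquad y_i-x_i\in C,\qquad y_i-x_{i+1}\in C\qquad(1\le i\le I).
\]
Let $\pi$ have first marginal $\mu$. A family of cells is \emph{$\pi$-cyclically connected} if, for every Borel set $\Gamma$ on which $\pi$ is concentrated, there is a $\mu$-null set $N$ with the following property: for every cell $(Z,C)$ and all $x,x'\in Z\setminus N$ there is a $\Gamma$-path in $(Z,C)$ from $x$ to $x'$.
\end{definition}

The extremal faces of $\|\cdot\|$ are the projections on $\R^d$ of the extremal faces of its epigraph. The decomposition is obtained in two stages.

\begin{theorem}\label{T_1}
There is a Lebesgue-regular partition $\bD$ such that
\begin{enumerate}
\item its cones are extremal faces of $\|\cdot\|$;
\item its cells cover $\LL^d$-almost all of $\R^d$;
\item every $\pi\in\Popt$ respects $\bD$.
\end{enumerate}
If $\nu\ll\LL^d$, then $\pi\in\Pi(\mu,\nu)$ is optimal if and only if it is directed by $\bD$ and its conditional second marginals are the conditional probabilities of $\nu$ on the cells.
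\end{theorem}

\begin{theorem}\label{T_2}
Let $\bD$ be any Lebesgue-regular partition and let $\check\pi\in\Pi(\mu,\nu)$ be directed by $\bD$. Then $\check\pi$ is directed by a Lebesgue-regular subpartition $\check\bD$ which is $\pi$-cyclically connected for every $\pi\in\Pi(\check\bD,\check\pi)$. If $\check\pi$ respects $\bD$, then it respects $\check\bD$.
\end{theorem}

Together they give the main theorem.

\begin{theorem}\label{T_3}
For every $\check\pi\in\Popt$ there is a Lebesgue-regular partition $\check\bD$ such that
\begin{enumerate}
\item its cones are extremal faces of $\|\cdot\|$;
\item its cells cover $\LL^d$-almost all of $\R^d$;
\item $\check\pi$ respects $\check\bD$;
\item $\check\bD$ is $\pi$-cyclically connected for every $\pi\in\Pi(\check\bD,\check\pi)$.
\end{enumerate}
If $\nu\ll\LL^d$, one partition serves all optimal plans: each of them respects $\check\bD$ and has the conditional probabilities of $\nu$ as conditional second marginals, and $\Pi(\check\bD,\check\pi)=\Popt$.
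\end{theorem}

We also derive the application for which the decomposition was designed.

\begin{theorem}\label{T_4}
Some optimal plan is induced by a map. In particular \eqref{E_monge} has a solution.
\end{theorem}

\begin{remark}
In the numbering of the 2013 preprint of \cite{BD}, these are Theorem 1.1, Theorem 1.2, Theorems 1.3 and 1.5, and Theorem 1.8. We do not need the variant for a secondary norm (Theorem 1.7 there). Our directed plans are the plans of finite $\mathtt c_{\bD}$-cost of \cite{BD}, and $\Pi(\bD,\check\pi)$ is the class $\Pi^f_{\mathtt c_{\bD}}(\mu,\{\check\nu_a\})$. When $\nu\ll\LL^d$ we understand cyclical connectedness with respect to this class, the $\check\nu_a$ being the conditional probabilities of $\nu$, as in the proof in \cite[Section 9.2]{BD}. In Theorem \ref{T_2} the class of plans $\pi$ does not grow if they are only required to be directed by $\bD$: the conditional second marginals force $y-x\in\spn\check C$, and $C\cap\spn\check C=\check C$ for an extremal face $\check C$ of $C$.
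\end{remark}

In \cite{BD} the second stage is treated as a problem without a potential. The refinement comes from a Borel linear preorder, and its regularity from an approximation by cone vector fields. These are built from secondary transport problems and converge because of a uniqueness theorem of \cite{BC}. The partitions are first reduced to sheaf sets and fibrations, and their initial and final points are studied separately.

Here both stages are instances of one statement, Theorem \ref{T_leaves}. A function which is nonincreasing along a cone $C$ is a potential for the cost equal to $0$ on $C$ and $+\infty$ elsewhere. It may be discontinuous, but the volume estimate of Lemma \ref{L_contr} requires neither continuity of the potential nor finiteness or strict convexity of the cost. The estimate also involves no limit of vector fields, so no uniqueness theorem is needed. Applied in the whole space, it shows that almost every point lies in a cell. Applied on transversal sections, it gives regularity. Cyclical connectedness then follows from the separability of $L^1(\mu)$.

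Several ideas come from earlier work. Volume estimates through finitely many targets go back to \cite{BG,Ca}, and their use on sections of higher dimensional cells to \cite{CD}. The form of Lemma \ref{L_contr}, and its use as $t\to0$, follow Cavalletti and Huesmann \cite[Sections 4--5]{CH}, who treat strictly convex functions of a non-branching distance. From \cite{BD} we take the order intervals, the sets reachable by paths, the choice of a finest decomposition modulo null sets (due to \cite{BC}) and the induction on the dimension. The encoding of a sequence of reachable sets by one real function appears in \cite{BB}. No result of these papers is assumed below.

\subsection{Structure of the paper}

Section \ref{S_not} collects standard facts on faces, measurability and disintegration. Section \ref{S_leaves} constructs the partition generated by a potential, and Theorem \ref{T_1} follows in Section \ref{S_T1}. Section \ref{S_tight} contains the refinement step. The remaining theorems are proved in Section \ref{S_end}.

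\section{General notations and definitions}\label{S_not}

We write $|\cdot|$ for the Euclidean norm, $\ri$ and $\partial_{\mathrm{rel}}$ for relative interior and boundary, and $\chi_U$ for the characteristic function of $U$. The sequence $B_1,B_2,\dots$ lists the open balls with rational centre and radius.

\subsection{Sublinear costs and their faces}

A \emph{sublinear cost} is a lower semicontinuous, convex, positively $1$-homogeneous function $c:\R^n\to[0,+\infty]$ with $c(0)=0$ and $c(v)+c(-v)>0$ for $v\ne0$. We shall use $c=\|\cdot\|$, and the function $c=\mathbf 1_C$ equal to $0$ on the cone $C$ of a cell and to $+\infty$ elsewhere.

Let $c(v)<\infty$. The smallest extremal face of the epigraph of $c$ containing $(v,c(v))$ is a closed cone which has this point in its relative interior. Its span therefore contains no nonzero vertical vector, and the face lies in the graph of $c$. We denote its projection on $\R^n$ by $F(v)$ and call it a \emph{face of $c$}. The faces of $\mathbf 1_C$ are the extremal faces of $C$. The basic properties of faces \cite[\S18]{Ro} read as follows.
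\begin{itemize}
\item[(F1)] $F(v)$ is a closed convex cone containing no line, $v\in\ri F(v)$, and $c$ agrees on $F(v)$ with a linear function.
\item[(F2)] If $u\in F(v)$, then $F(u)\subset F(v)$. Equality holds if $u\in\ri F(v)$, or if the dimensions agree.
\item[(F3)] If $c(u)+c(w)=c(u+w)<\infty$, then $u,w\in F(u+w)$.
\end{itemize}

\subsection{Measurable families of cells}

``Measurable'' means universally measurable. A Borel condition preceded by existential (respectively universal) quantifiers over Polish spaces defines a Souslin (respectively co-Souslin) set. Such sets are measurable, compositions of measurable maps are measurable, and a Souslin relation has a measurable selection \cite[18.1, 21.10]{Ke}.

Closed convex cones form a compact metric space under the Hausdorff distance of their intersections with the closed unit ball. Its Borel sets are generated by the sets $\{C:C\cap G\neq\emptyset\}$ with $G$ open. The quantities $\dim C$, $\spn C$ and $\dist(v,\partial_{\mathrm{rel}}C)$ are Borel functions. Affine subspaces carry the topology of the disjoint union of the affine Grassmannians.

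The \emph{code} of a cell $(Z,C)$ is the triple $(C,P,J)$, where
\[
P=\aff Z,\qquad J=\{j:\emptyset\ne B_j\cap P\subset Z\}\in\{0,1\}^{\mathbb N}.
\]
It lies in a Polish space and determines the cell, since $Z=P\cap\bigcup_{j\in J}B_j$. A family of disjoint cells is \emph{measurable} if its union is measurable and the code of the cell containing $z$ is a measurable function of $z$.

\begin{lemma}\label{L_lusin}
A measurable family becomes a partition after discarding cells whose union is Lebesgue null.
\end{lemma}

\begin{proof}
By Lusin's theorem, almost all of the union is covered by countably many compact subsets on which the code is continuous. Keep the cells which meet these sets and index them by their codes. The index set is $\sigma$-compact, and $z\in P\cap\bigcup_{j\in J}B_j$ is the conjunction of a closed and an open condition on $(z,P,J)$.
\end{proof}

If real indices are preferred, apply Lusin's theorem also to the composition of the code with a Borel injection into $\R$.

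\subsection{Lebesgue-regularity and null sets}

Consider a family of disjoint cells in $\R^n$ with union $\bZ$. For a Borel set $N\subset\bZ$, let $N^*$ be the union of the cells $Z$ with $\HH_Z(N)>0$. For a partition, $N^*$ is Borel by Fubini's theorem. We shall work with the property
\begin{equation}\label{E_R}
\LL^n(N)=0\iff\LL^n(N^*)=0\qquad\text{for every Borel }N\subset\bZ.
\end{equation}
It is not affected by the discarding in Lemma \ref{L_lusin}. It implies that two Borel subsets of $\bZ$ which are $\HH_Z$-null for the same cells $Z$ are either both Lebesgue null or both not. By inner regularity it also implies that a measurable subset of $\bZ$ which is $\HH_Z$-null for every cell is Lebesgue null.

\begin{lemma}\label{L_R}
A partition is Lebesgue-regular if and only if it satisfies \eqref{E_R}.
\end{lemma}

\begin{proof}
Let $\eta$ be the image under $q$ of a finite measure equivalent to $\LL^n\llcorner\bZ$. Then \eqref{E_R} says that $\LL^n\llcorner\bZ$ is equivalent to the $\sigma$-finite measure $\int\HH_{Z_a}\,d\eta(a)$. This holds if the partition is Lebesgue-regular. Conversely, if it holds and $f>0$ is the Radon--Nikodym density, then the $f\HH_{Z_a}$ are the conditional measures of $\LL^n\llcorner\bZ$.
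\end{proof}

\section{The directed locally affine partition of a Borel potential}\label{S_leaves}

In this section $c$ is a sublinear cost on $\R^n$ and $\psi:\R^n\to\R$ is a Borel function with
\begin{equation}\label{E_pot}
\psi(y)-\psi(x)\le c(y-x)\qquad\text{for all }x,y.
\end{equation}
We write $x\preceq y$ if equality holds. This relation is reflexive, and it is transitive because $c$ is subadditive. Replacing $c(v)$ by $c(-v)$ and $\psi$ by $-\psi$ reverses it. The words ``by symmetry'' refer to this operation.

\subsection{Plaques and leaves}

\begin{definition}
Let $C$ be a closed convex cone. A nonempty convex set $W$, relatively open in a translate $P$ of $\spn C$, is a \emph{$C$-plaque} if for every $z\in W$
\begin{itemize}
\item[(P1)] $z\preceq w$ for all $w\in W\cap(z+C)$;
\item[(P2)] $w-z\in C$ for all $w\in\R^n$ with $z\preceq w$;
\item[(P3)] $z-w\in C$ for all $w\in\R^n$ with $w\preceq z$.
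\end{itemize}
A \emph{leaf} with cone $C$ is a connected component of the union of all $C$-plaques contained in a given $P$.
\end{definition}

Let $C(z)$ be the closed convex cone generated by $\{w-z:z\preceq w\}$, and let $P(z)=z+\spn C(z)$. If $z$ lies in a $C$-plaque in $P$, then $C=C(z)$ and $P=P(z)$ by (P1) and (P2). Hence distinct leaves are disjoint.

\begin{theorem}\label{T_leaves}
The leaves form a measurable family of cells with the following properties.
\begin{enumerate}
\item The cone $C$ of a leaf $Z$ is a face of $c$. If $L$ is a linear function equal to $c$ on $C$, then $\psi-L$ is constant on $Z$.
\item If $x$ lies in the leaf $(Z,C)$ and $x\preceq y$, then $y-x\in C$ and $y$ lies in no leaf other than $Z$.
\item The leaves cover $\LL^n$-almost all of $\R^n$.
\item The leaves satisfy \eqref{E_R}.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Plaques will be obtained from order intervals. Put
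\[
d^+(x)=\max_{x\preceq w}\dim F(w-x),\qquad d^-(y)=\max_{w\preceq y}\dim F(y-w).
\]

\begin{lemma}\label{L_int}
Let $x\preceq y$ and $F=F(y-x)$.
\begin{itemize}
\item[(a)] If $x\preceq z\preceq y$, then $z-x$ and $y-z$ belong to $F$.
\item[(b)] If $z-x$, $w-z$ and $y-w$ belong to $F$, then $x\preceq z\preceq w\preceq y$.
\item[(c)] The set $O(x,y):=(x+\ri F)\cap(y-\ri F)$ contains $(1-t)x+ty$ for $0<t<1$ and satisfies \textup{(P1)} with $C=F$. It satisfies \textup{(P2)} if $\dim F=d^+(x)$, and \textup{(P3)} if $\dim F=d^-(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $c(z-x)+c(y-z)=\psi(y)-\psi(x)=c(y-x)$, so (F3) applies. In (b), add the inequalities \eqref{E_pot} for the pairs $(x,z)$, $(z,w)$, $(w,y)$. The sum is an equality by (F1), hence so is each of the three.

The first sentence of (c) follows from (F1) and (b). Suppose that $\dim F=d^+(x)$, $z\in O(x,y)$ and $z\preceq w$. Then $x\preceq z\preceq w$, so $z-x$ and $w-z$ belong to $F(w-x)$. By (F2), $F=F(z-x)\subset F(w-x)$, and equality holds because $\dim F$ is maximal. Thus $w-z\in F$. The statement on (P3) follows by symmetry.
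\end{proof}

\begin{proof}[Proof of Theorem \ref{T_leaves}(1)]
Let $W$ be a $C$-plaque and $z\in W$. Choose $v\in\ri C$ with $z+v\in W$, so that $z\preceq z+v$. For small $u\in C$, (P1) gives $z\preceq z+u\preceq z+v$, hence $u\in F(v)$. For small $u\in F(v)$, Lemma \ref{L_int}(b) gives $z\preceq z+u$, hence $u\in C$. Therefore $C=F(v)$.

By (P1), $\psi-L$ is constant on $W\cap(z+v-C)$, which is a relative neighbourhood of $z$. So $\psi-L$ is locally constant on the leaf, and the leaf is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_leaves}(2)]
The first assertion is (P2). Suppose that $y$ lies in the leaf $(Z',C')$. For small $u\in C'$ we have $x\preceq y\preceq y+u$, so $u\in F(y+u-x)\subset C$ by Lemma \ref{L_int}(a), (P2) and (F2). Thus $C'\subset C$, and $C'=C$ by symmetry.

Now take a small $u\in\ri C$. Then $x-u\in Z$, $y+u\in Z'$, $x-u\preceq y+u$ and $F(y-x+2u)=C$. By (P2), (P3) and (F2), $d^+(x-u)=d^-(y+u)=\dim C$. Hence $O(x-u,y+u)$ is a $C$-plaque. It contains $x$ and $y$, so $Z=Z'$.
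\end{proof}

We prove measurability with a parameter, as it will be needed in Section \ref{S_tight}. The definitions above make sense with an affine subspace of $\R^d$ in place of $\R^n$.

\begin{lemma}\label{L_meas}
Let $\preceq_a$ be relations of the above type on affine subspaces $V_a\subset\R^d$, such that $\{(a,x,y):x\preceq_ay\}$ is Borel. Then the set of $(a,z)$ for which $z$ lies in a leaf of $\preceq_a$ is measurable, and the code of this leaf is a measurable function of $(a,z)$.
\end{lemma}

\begin{proof}
For $G$ open, $C(z)\cap G\ne\emptyset$ means that $G$ contains a finite sum $\sum t_i(w_i-z)$ with $t_i\ge0$ and $z\preceq_aw_i$. This is a Souslin condition, so $C(z)$ and $P(z)$ are measurable in $(a,z)$. The condition ``$B_j\cap P$ is a $C$-plaque of $\preceq_a$'' is co-Souslin in $(a,C,P)$.

Let $J(z)$ be the set of $j$ for which there are indices $j_0,\dots,j_r=j$ such that all the sets $B_{j_i}\cap P(z)$ are $C(z)$-plaques, the first contains $z$, and consecutive ones intersect. Then $J(z)$ is measurable in $(a,z)$, and $z$ lies in a leaf if and only if $J(z)\ne\emptyset$. By Theorem \ref{T_leaves}(1), every nonempty set $B_j\cap P(z)$ contained in this leaf is a plaque. Hence the code of the leaf is $(C(z),P(z),J(z))$.
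\end{proof}

\subsection{The volume estimate}

\begin{lemma}\label{L_contr}
Let $H,H'\subset\R^n$ be parallel affine subspaces of dimension $\ell$, possibly equal. Let $A\subset H$ and $T:A\to H'$ be Borel, with $x\preceq T(x)$ for all $x\in A$. For $0<t<1$, the Souslin set
\[
A_t:=\big\{(1-t)x+tT(x'):\ x,x'\in A,\ x\preceq T(x')\big\}
\]
satisfies $\HH^\ell(A_t)\ge(1-t)^\ell\HH^\ell(A)$.
\end{lemma}

\begin{proof}
Since $A_t$ increases with $A$, Lusin's theorem allows us to assume that $A$ is compact and that $T$, $\psi$ and $\psi\circ T$ are continuous on $A$. The functions $c_j(v)=\inf_w\{c(w)+j|v-w|\}$ are finite and convex, and they increase to $c$. Put
\[
g_j(x,y)=c_j(y-x)+\psi(x)-\psi(y),
\]
\[
K_j=\big\{(1-t)x+tT(x'):\ x,x'\in A,\ g_j(x,T(x'))\le1/j\big\}.
\]
The pairs $(x,x')$ admitted here form compact sets which decrease to $\{x\preceq T(x')\}$. Hence the $K_j$ are compact subsets of the $\ell$-plane $(1-t)H+tH'$ which decrease to $A_t$. It suffices to prove the bound for each $K_j$.

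Fix $j$ and write $g=g_j$. Since $g(x,T(x))\le0$ and $A$ is compact, there are $y_1,\dots,y_I\in T(A)$ with $\min_ig(x,y_i)\le1/j$ for all $x\in A$. Let $A^i$ be the set of $x\in A$ for which $i$ is the least index attaining the minimum. The sets $(1-t)A^i+ty_i$ lie in $K_j$, and their measures add up to $(1-t)^\ell\HH^\ell(A)$. It remains to show that they are disjoint.

Suppose that $(1-t)x+ty_i=(1-t)x'+ty_k$ with $x\in A^i$, $x'\in A^k$ and $i<k$. With $u=y_i-x$ and $u'=y_k-x'$ we get
\[
y_k-x=tu+(1-t)u',\qquad y_i-x'=(1-t)u+tu'.
\]
The convexity of $c_j$ gives $g(x,y_k)+g(x',y_i)\le g(x,y_i)+g(x',y_k)$. This is impossible, because $g(x,y_i)\le g(x,y_k)$ and $g(x',y_k)<g(x',y_i)$.
\end{proof}

\subsection{Negligibility of the residual set}

\begin{proof}[Proof of Theorem \ref{T_leaves}(3)]
{\it Step 1.} If $x\preceq x+2v$, then by Lemma \ref{L_int} the cone $F(v)$ is generated by $\{z-x:x\preceq z\preceq x+2v\}$. So $F(v)$ is a measurable function of such pairs $(x,v)$, and the pairs with $\dim F(v)\ge k$ form a Souslin set. We can thus select a measurable map $v$ with
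\[
x\preceq x+2v(x),\qquad\dim F(v(x))=d^+(x).
\]
By Lusin's theorem, almost all of $\R^n$ is covered by countably many compact sets $A$ on which $v$ is continuous, $d^+$ is constant, and
\begin{equation}\label{E_deep}
\diam A<\dist\big(v(x),\partial_{\mathrm{rel}}F(v(x))\big)\qquad\text{for all }x\in A.
\end{equation}
Here the distance from the empty set is $+\infty$. Fix such a set $A$ and put $T(x)=x+v(x)$, so that $x\preceq T(x)\preceq x+2v(x)$.

{\it Step 2.} Let $x,x'\in A$ with $x\preceq T(x')$. Put $F=F(v(x'))$ and $y=x'+2v(x')$. As $x\preceq T(x')\preceq y$, both $T(x')-x$ and $v(x')$ belong to $F(y-x)$. Hence $F\subset F(y-x)$, and equality holds because $\dim F=d^+(x')=d^+(x)$. So $T(x')-x$ is a point of $F$ at distance $|x'-x|$ from $v(x')$, and it lies in $\ri F$ by \eqref{E_deep}. Therefore $F(T(x')-x)=F$, and $O(x,T(x'))$ satisfies (P1) and (P2) by Lemma \ref{L_int}(c). Every point of $A_t$ thus lies in an order interval satisfying (P1) and (P2).

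{\it Step 3.} The set $A_t$ lies within distance $t\diam(A\cup T(A))$ of the compact set $A$. Lemma \ref{L_contr} with $\ell=n$ gives
\[
\LL^n(A\setminus A_t)\le\LL^n(A\cup A_t)-(1-t)^n\LL^n(A)\longrightarrow0\qquad\text{as }t\to0.
\]
Hence almost every $z$ lies in an order interval $W^+$ satisfying (P1) and (P2) for its face $F^+$. By symmetry, almost every $z$ also lies in an order interval $W^-$ satisfying (P1) and (P3) for its face $F^-$. Now (P1) for $W^-$ and (P2) for $W^+$ give $F^-\subset F^+$, while (P1) for $W^+$ and (P3) for $W^-$ give $F^+\subset F^-$. So $W^+\cap W^-$ is a plaque containing $z$.
\end{proof}

\subsection{Regularity of the disintegration}

\begin{proof}[Proof of Theorem \ref{T_leaves}(4)]
By Lemmas \ref{L_lusin} and \ref{L_meas} we may assume that the leaves form a partition $\{Z_a,C_a\}_{a\in\A}$. Splitting $\A$ into finitely many Borel parts, we may also assume that all leaves have the same dimension $k$, and that one coordinate projection $p:\R^n\to\R^k$ is bijective on every $\aff Z_a$. Let $z_a(s)$ be the point of $\aff Z_a$ above $s\in\R^k$. Put
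\[
\A_s=\{a:z_a(s)\in Z_a\},\qquad\rho_s(E)=\HH^{n-k}\big(\{z_a(s):a\in E\cap\A_s\}\big).
\]
Each $\rho_s$ is a $\sigma$-finite Borel measure concentrated on $\A_s$.

{\it Step 1.} Let $E\subset\A_s\cap\A_{s'}$ be Borel. Assume that $s'-s\in p(C_a)$ for all $a\in E$, or that $s-s'\in p(C_a)$ for all $a\in E$. We claim that $\rho_s(E)>0$ implies $\rho_{s'}(E)>0$.

By symmetry it is enough to treat the first case. Since the leaves are relatively open, we can shrink $E$, keeping $\rho_s(E)>0$, so that $E\subset\A_{s''}$ for $s''=s+(s'-s)/t$ and some fixed $t\in(0,1)$. Let $A=\{z_a(s):a\in E\}$ and $T(z_a(s))=z_a(s'')$. By parts (1) and (2) of the theorem, for $a,b\in E$ we have $z_a(s)\preceq z_b(s'')$ if and only if $a=b$. Hence $A_t=\{z_a(s'):a\in E\}$, and Lemma \ref{L_contr} with $\ell=n-k$ proves the claim.

{\it Step 2.} We show that $\rho_s$ and $\rho_{s'}$ are equivalent on $\A_s\cap\A_{s'}$, for all $s,s'$. Let $a\in\A_s\cap\A_{s'}$. The set $p(Z_a)$ is open and connected. Since $p(C_a)$ has interior points, every point of $p(Z_a)$ has a neighbourhood contained in $r-p(C_a)$ for some $r\in p(Z_a)\cap\Q^k$. It follows that there are points $s=s_0,s_1,\dots,s_I=s'$ of $p(Z_a)$ with
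\[
s_1,\dots,s_{I-1}\in\Q^k,\qquad s_{i+1}-s_i\in\pm p(C_a).
\]
There are only countably many choices of these points and signs. So every subset of $\A_s\cap\A_{s'}$ of positive $\rho_s$-measure has a Borel subset $E$ of positive $\rho_s$-measure for which one choice works. Applying Step 1 $I$ times gives $\rho_{s'}(E)>0$. The roles of $s$ and $s'$ can be exchanged.

{\it Step 3.} Let $\rho$ be a finite measure with the same null sets as $\sum_{r\in\Q^k}\rho_r$. The sets $\A_r$, $r\in\Q^k$, cover $\A$, so by Step 2 every $\rho_s$ is equivalent to $\rho\llcorner\A_s$. For a Borel set $N\subset\bZ$, Fubini's theorem gives
\[
\LL^n(N)=\int_{\R^k}\rho_s\big(\{a:z_a(s)\in N\cap Z_a\}\big)\,ds.
\]
This vanishes if and only if $\{(a,s):z_a(s)\in N\cap Z_a\}$ is $\rho\otimes\LL^k$-null, that is, if and only if $\HH_{Z_a}(N)=0$ for $\rho$-a.e.\ $a$. The last condition is the same for $N$ and for $N^*$, which proves \eqref{E_R}.
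\end{proof}

\section{Proof of Theorem \ref{T_1}}\label{S_T1}

Apply Theorem \ref{T_leaves} to $c=\|\cdot\|$ and the potential \eqref{E_kant}. By Lemmas \ref{L_lusin} and \ref{L_R}, the leaves give a Lebesgue-regular partition $\bD$ satisfying (1) and (2). An optimal plan is concentrated on $\{x\in\bZ,\ x\preceq y\}$, so it respects $\bD$ by Theorem \ref{T_leaves}(2).

Let $\nu\ll\LL^d$. Then $\nu(\bZ)=1$, and a plan in $\Pi(\mu,\nu)$ which respects $\bD$ satisfies $q(x)=q(y)$ almost everywhere. Its conditional second marginals therefore form a disintegration of $\nu$ on the cells, and by uniqueness they are the conditional probabilities of $\nu$.

Conversely, let $\pi$ be directed by $\bD$ and have these conditional second marginals. Then $\pi$-a.e.\ pair $(x,y)$ lies in a single leaf $(Z,C)$ and satisfies $y-x\in C$. By Theorem \ref{T_leaves}(1), $\psi(y)-\psi(x)=L(y-x)=\|y-x\|$, so $\pi$ is optimal. \qed

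\section{From tight sets to cyclically connected cells}\label{S_tight}

In this section plans may have any finite mass, so that the result applies to restrictions. A cell of a subpartition of $\bD$ is called \emph{full} if it has the same dimension as the cell of $\bD$ containing it.

\begin{proposition}\label{P_step}
Let $\bD$ be a Lebesgue-regular partition and let $\check\pi$ be directed by $\bD$, with first marginal $\mu\ll\LL^d$. There is a Lebesgue-regular subpartition $\bD'$ such that, for every $\pi\in\Pi(\bD,\check\pi)$,
\begin{enumerate}
\item $\pi$ is directed by $\bD'$, and it respects $\bD'$ if it respects $\bD$;
\item the full cells of $\bD'$ form a $\pi$-cyclically connected family.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V_a=\aff Z_a$. Interiors of subsets of $V_a$ are taken in $V_a$, and $\pi$ denotes an arbitrary element of $\Pi(\bD,\check\pi)$.

{\it Step 1: the potential.} Call a Borel set $U\subset\A\times\R^d$ \emph{tight} if its sections satisfy $U_a-C_a\subset U_a\subset V_a$ for all $a$, and
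\begin{equation}\label{E_tight}
\int\chi_U(q(x),x)\,d\pi(x,y)=\int\chi_U(q(x),y)\,d\pi(x,y).
\end{equation}
Neither side depends on the choice of $\pi$. Since $\chi_U(q(x),y)\le\chi_U(q(x),x)$ $\pi$-a.e., \eqref{E_tight} holds if and only if the two integrands agree $\pi$-a.e.

The functions $x\mapsto\chi_U(q(x),x)$, with $U$ tight, form a nonempty subset of the separable space $L^1(\mu)$. Choose tight sets $U^1,U^2,\dots$ whose functions are dense in this subset, and define
\[
\psi_a(x)=\sum_{i\ge1}3^{-i}\chi_{U^i}(a,x),\qquad x\in V_a.
\]
This function is Borel in $(a,x)$ and has three properties.
\begin{itemize}
\item[(i)] $\psi_a(y)\le\psi_a(x)$ whenever $x\in V_a$ and $y-x\in C_a$.
\item[(ii)] $\psi_{q(x)}(y)=\psi_{q(x)}(x)$ for $\pi$-a.e.\ $(x,y)$.
\item[(iii)] For each tight $U$ there is a $\mu$-null Borel set $N_U$ such that $\chi_U(a,x)=\chi_U(a,x')$ whenever $x,x'\in Z_a\setminus N_U$ and $\psi_a(x)=\psi_a(x')$.
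\end{itemize}
The first two hold term by term. For (iii), note that $\psi_a(x)$ determines every $\chi_{U^i}(a,x)$, and that $\chi_U(q(x),x)$ is the $\mu$-a.e.\ limit of a sequence taken from the functions $\chi_{U^i}(q(x),x)$.

{\it Step 2: the subpartition.} By (i), $\psi_a$ satisfies \eqref{E_pot} on $V_a$ with $c=\mathbf 1_{C_a}$. The corresponding relation is
\[
x\preceq_ay\iff y-x\in C_a\ \text{ and }\ \psi_a(x)=\psi_a(y).
\]
We apply Theorem \ref{T_leaves} in each $V_a$. The cones of the leaves are extremal faces of $C_a$. The leaves of dimension $\dim V_a$ have cone $C_a$, and they are the connected components of the interiors of the level sets of $\psi_a$. Merge those which belong to the same level set, and keep the other leaves unchanged. The nonempty intersections of the resulting sets with $Z_a$ are the new cells. In particular the full ones have the form
\begin{equation}\label{E_full}
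Z_a\cap\operatorname{int}\{\psi_a=\tau\}.
\end{equation}

The new family is measurable. This follows from Lemma \ref{L_meas}, because the conditions $B_j\cap P\subset Z_a$ and $B_j\cap P\subset\{\psi_a=\psi_a(z)\}$ are co-Souslin in $(a,z,P)$. It covers $\HH_{Z_a}$-almost all of each $Z_a$, hence almost all of $\bZ$. Lemma \ref{L_lusin} turns it into a subpartition $\bD'$.

We check \eqref{E_R} for $\bD'$. Let $N\subset\bZ'$ be Borel, and form $N^*$ with the cells of $\bD'$. By \eqref{E_R} for $\bD$, it suffices to show for each $a$ that $\HH_{Z_a}(N)=0$ if and only if $\HH_{Z_a}(N^*)=0$. On the union of the full cells in $Z_a$, which are open and countably many, this is clear. The remaining parts of $N\cap Z_a$ and $N^*\cap Z_a$ are null in the same leaves of $\preceq_a$, so Theorem \ref{T_leaves}(4) applies to them. Thus $\bD'$ is Lebesgue-regular.

By (ii), $\pi$-a.e.\ $(x,y)$ satisfies $x\in\bZ'$ and $x\preceq_ay$ with $a=q(x)$. By Theorem \ref{T_leaves}(2), $y-x$ lies in the cone of the new cell of $x$, and $y$ lies in no other new cell contained in $Z_a$. This proves (1).

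{\it Step 3: boundaries of level sets.} Let $M$ be the set of $x\in\bZ$ such that the level set of $\psi_{q(x)}$ through $x$ has interior points, but $x$ is not one of them. It is measurable, being described by countably many of the conditions used in Step 2, and it misses the cells of dimension $0$.

Let $\dim Z_a\ge1$ and $e\in\ri C_a$. If a level set of $\psi_a$ contains $x-se$ and $x+te$ with $s,t>0$, then by (i) it contains the neighbourhood $(x-se+C_a)\cap(x+te-C_a)$ of $x$. So it has at most two non-interior points on each line parallel to $e$. Only countably many level sets have interior points, hence $\HH_{Z_a}(M)=0$. It follows that $\mu(M)=0$.

{\it Step 4: reachable sets are tight.} Let $\pi$ be concentrated on the Borel set $\Gamma$. Shrinking $\Gamma$, we may assume that it is $\sigma$-compact and that $x\in\bZ\setminus M$ and $x\preceq_{q(x)}y$ for all $(x,y)\in\Gamma$. Define
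\[
R^j=\big\{(a,w):\text{ some $\Gamma$-path in $(Z_a,C_a)$ goes from a point of $B_j$ to $w$}\big\}.
\]
This is a countable union of projections of $\sigma$-compact sets, hence Borel, and $R^j_a-C_a\subset R^j_a\subset V_a$. If $(x,y)\in\Gamma$ and $x\in R^j_{q(x)}$, then appending $(x,y)$ to the path shows that $y\in R^j_{q(x)}$. Therefore $R^j$ is tight.

Let $N_0$ be the union of the sets $N_{R^j}$ and of the complement of the first projection of $\Gamma$. It is a $\mu$-null Borel set. Let $N_1$ consist of the points $x\in Z\setminus N_0$, with $(Z,C)$ a full cell, such that $x-\ri C$ does not meet $Z\setminus N_0$. This set is co-Souslin. It misses $Z$ if $\dim Z=0$. Otherwise $N_1\cap Z$ has at most one point on each line parallel to a fixed $e\in\ri C$. Hence $\HH_Z(N_1)=0$ for every cell of $\bD'$, and $\mu(N_1)=0$.

{\it Step 5: conclusion.} Let $Z\subset Z_a$ be a full cell and let $x,x'\in Z\setminus(N_0\cup N_1)$. Choose $w\in Z\setminus N_0$ with $x-w\in\ri C_a$, and then $j$ such that $w\in B_j\cap V_a\subset x-C_a$. Since $w$ lies in the first projection of $\Gamma$, a path of length one shows that $w\in R^j_a$. Since $\psi_a(w)=\psi_a(x')$, (iii) gives $x'\in R^j_a$. So some $\Gamma$-path in $(Z_a,C_a)$ goes from a point of $x-C_a$ to $x'$. Putting a pair $(x,y)\in\Gamma$ in front of it, we obtain a $\Gamma$-path $\{(x_i,y_i)\}$ in $(Z_a,C_a)$ from $x$ to $x'$.

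Along this path $\psi_a(x_i)=\psi_a(y_i)\le\psi_a(x_{i+1})$, while $\psi_a(x)=\psi_a(x')$. Thus all the $x_i$ lie in the level set of $x$. They are not in $M$, so they belong to $Z$ by \eqref{E_full}. The path is therefore a $\Gamma$-path in $(Z,C_a)$, which proves (2).
\end{proof}

\section{Proof of Theorems \ref{T_2}--\ref{T_4}}\label{S_end}

\subsection{Proof of Theorem \ref{T_2}}

Put $\bD_0=\bD$ and call all its cells \emph{active}. Given $\bD_i$, apply Proposition \ref{P_step} to its active cells and to the part of $\check\pi$ which starts in them. Let $\bD_{i+1}$ consist of the inactive cells of $\bD_i$ and of the new cells. Its active cells are the new cells which are not full. The active cells of $\bD_i$ have dimension at most $d-i$, so $\check\bD:=\bD_{d+1}$ has none. By induction, $\check\bD$ is a Lebesgue-regular subpartition of every $\bD_i$, the plan $\check\pi$ is directed by it, and $\check\pi$ respects it if it respects $\bD$.

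Let $\pi\in\Pi(\check\bD,\check\pi)$. Then $\pi\in\Pi(\bD_i,\check\pi)$ for every $i$, because the cones of $\bD_i$ are larger and its quotient map is a function of that of $\check\bD$. Each cell of $\check\bD$ was a full cell at one of the $d+1$ steps. By Proposition \ref{P_step}(2), $\check\bD$ is $\pi$-cyclically connected. \qed

\subsection{Proof of Theorem \ref{T_3}}

Apply Theorem \ref{T_2} to the partition of Theorem \ref{T_1}. This gives (1)--(4), since an extremal face of an extremal face is an extremal face.

Let $\nu\ll\LL^d$, and suppose that all optimal plans respect $\bD_i$, as they do for $i=0$. The cells of $\bD_i$ cover $\nu$-almost all of $\R^d$. As in Section \ref{S_T1}, the conditional second marginals of every optimal plan are then the conditional probabilities of $\nu$. Hence $\Popt\subset\Pi(\bD_i,\check\pi)$, and by Proposition \ref{P_step}(1) all optimal plans respect $\bD_{i+1}$. By induction these statements hold for $\check\bD$. Finally, $\Pi(\check\bD,\check\pi)\subset\Pi(\bD_0,\check\pi)=\Popt$ by Theorem \ref{T_1}. \qed

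\subsection{Proof of Theorem \ref{T_4}}

We use a strictly convex secondary cost on each cell, as suggested in the introductions of \cite{BD,BB}. Two classical results are needed. First, an optimal plan of finite cost for a lower semicontinuous cost with values in $[0,+\infty]$ is concentrated on a cyclically monotone Borel set \cite[Theorem 3.2]{AP}. Second, a real function on an open box of $\R^k$ which is nondecreasing in each variable is differentiable almost everywhere \cite{CC}.

Let $\preceq$ be the relation given by \eqref{E_kant}. The function $h(v)=\sqrt{1+|v|^2}$ is smooth, strictly convex and $1$-Lipschitz. Let $\check\pi$ be optimal for the lower semicontinuous cost equal to $h(y-x)$ if $x\preceq y$ and to $+\infty$ otherwise. Every plan in $\Popt$ has finite cost for this problem, so $\check\pi$ has finite cost and belongs to $\Popt$. Take $\check\bD$ as constructed above. Take a Borel set $\Gamma$ of full $\check\pi$-measure, cyclically monotone for the secondary cost, such that for all $(x,y)\in\Gamma$ we have $x\preceq y$, the point $x$ lies in a cell, and $y-x$ lies in its cone. Let $N$ be a $\mu$-null Borel set given by cyclical connectedness.

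Fix a cell $(Z,C)$ of positive dimension and a point $x_0\in S:=Z\setminus N$, if there is one. For $x\in\aff Z$ put
\[
\phi(x)=\inf\Big\{\sum_i\big[h(y_i-x_{i+1})-h(y_i-x_i)\big]:\ \text{$\Gamma$-paths in $(Z,C)$ from $x_0$ to $x$}\Big\}.
\]
Since $Z$ lies in a leaf of $\preceq$ whose cone contains $C$, Theorem \ref{T_leaves}(1) gives $x_{i+1}\preceq y_i$ along such paths. The sum along a closed path is therefore nonnegative. Each point of $S$ is joined to $x_0$ in both directions, so $\phi$ is finite on $S$. Moving the endpoint of a path, or appending a pair to it, we get
\begin{align}
\phi(x-u)&\le\phi(x)+|u|&&\text{for }u\in C,\label{E_m1}\\
\phi(x')&\le\phi(x)+h(y-x')-h(y-x)&&\text{for }(x,y)\in\Gamma,\ x\in Z,\ y-x'\in C.\label{E_m2}
\end{align}

By \eqref{E_m1}, $\phi$ is finite on the relatively open set $(S+\ri C)\cap(S-\ri C)$. This set contains $\HH_Z$-almost all of $S$, since it omits at most two points of $S$ on each line parallel to a fixed $e\in\ri C$. Choose a linear function $\lambda$ with $\lambda(u)\ge|u|$ on $C$. By \eqref{E_m1}, $\phi+\lambda$ is nondecreasing in each coordinate of a basis of $\spn C$ taken from $C$. Hence $\phi$ is differentiable within $\aff Z$ at $\HH_Z$-a.e.\ $x\in S$.

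Let $x$ be such a point and let $(x,y),(x,y')\in\Gamma$. The point $x'=x-\varepsilon(y'-y)$ is admissible in \eqref{E_m2} for $0<\varepsilon<1$. Letting $\varepsilon\to0$ gives
\[
-\nabla\phi(x)\cdot(y'-y)\le\nabla h(y-x)\cdot(y'-y).
\]
Exchanging $y$ and $y'$ and adding, we find $(\nabla h(y'-x)-\nabla h(y-x))\cdot(y'-y)\le0$. Thus $y=y'$ by strict convexity.

On cells of dimension $0$ we have $y=x$ for all $(x,y)\in\Gamma$. So the Souslin set of points $x\notin N$ above which $\Gamma$ has two points is $\HH_Z$-null for every cell, and hence Lebesgue null. Therefore $\check\pi$ is concentrated on a graph, and the corresponding map solves \eqref{E_monge}. \qed

\end{document}
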